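# Proper projective collineations in general spherically symmetric space-times

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the spherically symmetric space-times of dimension $n\ge4$ that admit a proper projective collineation, with no restriction on the metric functions, and we determine their full projective algebras. The results on the algebra are global and assume only smoothness. In four dimensions, unless the curvature is constant, the algebra has dimension 4, 5 or 7. These space-times need not be static. In fact, one that has a regular centre and non-constant curvature is never static, and we give an explicit example. We also find all the perfect fluids in the class.

## 1. INTRODUCTION

A projective collineation is an infinitesimal symmetry of the unparametrized paths of free particles. Shabbir and Ali [1] studied these symmetries in four dimensional spherically symmetric space-times and concluded that proper ones occur only for certain static metrics. To diagonalize the curvature they assumed that, with the areal radius $r$ as a coordinate, $g_{rr}$ does not depend on time. Here the problem is solved without that assumption, in every dimension $n\geq4$, and whatever the causal character of $dr$. Their conclusion then fails.

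The use of curvature eigenbivectors is due to Hall and Lonie [2], and the Robertson–Walker case was treated by Hall [3]. Local forms at generic points, with no symmetry assumed, were studied by Solodovnikov [4] and, in Lorentz signature, by Aminova [5] and by Bolsinov, Matveev and Rosemann [6]. Explicit lists exist in dimension two [7,8] and for Levi-Civita metrics in dimension three [9]. The latter include the three dimensional analogue of family (IIa) below. Equation (12) and the way we integrate it come from this line of work. What we add is a global reduction of the spherical problem to one connection and one vector field on the surface of orbits, together with a proof that a proper collineation cannot be affine on an open set. These give the complete list and the whole algebra, without assuming analyticity or a constant Segre type.

Throughout, $M$ is a connected smooth manifold of dimension $n=m+2\ge4$ with a smooth Lorentz metric $g$. A semicolon or $\nabla$ denotes the covariant derivative, a comma the partial derivative, and $L$ the Lie derivative. Second order tensors are identified with endomorphisms by means of $g$.

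A vector field $X$, with $h=L_Xg$, is projective if $L_X\Gamma^a_{bc}=\delta^a_b\eta_c+\delta^a_c\eta_b$ for some 1-form $\eta_a$. Equivalently,

$$h_{ab;c}=2g_{ab}\eta_c+g_{ac}\eta_b+g_{bc}\eta_a. \tag{1}$$

It is affine if $\eta_a\equiv0$, and proper otherwise. We write $\mathcal K\subset\mathcal A\subset\mathcal P$ for the Killing, affine and projective algebras. They are finite dimensional, and a projective field that vanishes on an open set is zero.

By (1), the tensor $S^X=h-(\operatorname{tr}h)g/(n+1)$ is a symmetric solution of Sinjukov's equation

$$S_{ab;c}=g_{ac}\lambda_b+g_{bc}\lambda_a,\qquad \lambda=\tfrac12\,d\operatorname{tr}S. \tag{2}$$

It vanishes exactly when $X$ is Killing. On a connected manifold of dimension at least two, a solution of (2) is determined by its 2-jet at one point, and the non-degenerate solutions correspond to the metrics with the same geodesics as $g$ [10].

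Let $\mathcal R$ be the curvature operator on bivectors, normalized to be the identity on the unit sphere. Regard bivectors as skew endomorphisms, and write $u\odot e=u\otimes e+e\otimes u$. The Ricci identity applied to (2) gives

$$[\mathcal R(u\wedge e),S]+[u\wedge e,\nabla\lambda]=0, \tag{3}$$

where $[u\wedge e,P]=u\odot Pe-e\odot Pu$ for any symmetric $P$.

We also need an elementary fact.

**(G)** If a smooth function $y(u)$ vanishes to infinite order at $0$ and satisfies $|uy'|\le C|y|$, then $y=0$ near $0$.

Indeed, $y^2|u|^{-2C}$ does not increase with $|u|$, and it tends to zero as $u\to0$.

## 2. Main Results

Consider $M=Q\times S^m$ with line element

$$ds^2=q_{ij}dx^idx^j+r^2d\Omega^2. \tag{4}$$

Here $(Q,q)$ is a Lorentzian surface, $r>0$ is any function on $Q$, and $d\Omega^2=\Omega_{AB}dx^Adx^B$ is the metric of the unit sphere. A centre, if present, has been removed. We take $Q$ simply connected, passing to a cover if necessary, and we assume that $g$ is not of constant curvature. The rotations form the algebra $\mathfrak r=so(n-1)$, of dimension $N=\frac12(n-1)(n-2)$.

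Put $\omega=d\ln r$ and $V=r\nabla r$. Apart from those of $q$ and $\Omega$, the non-zero Christoffel symbols are

$$\Gamma^i_{AB}=-V^i\Omega_{AB},\qquad \Gamma^A_{iB}=\omega_i\delta^A_B. \tag{5}$$

Let $K$ be the Gaussian curvature of $q$, and put $H^i{}_j=-r^{;i}{}_{j}/r$ and $W=(1-|\nabla r|^2)/r^2$. For $u,u'$ tangent to $Q$ and $e,e'$ tangent to the sphere,

$$\mathcal R(u\wedge u')=K\,u\wedge u',\qquad \mathcal R(u\wedge e)=Hu\wedge e,\qquad \mathcal R(e\wedge e')=W\,e\wedge e'. \tag{6}$$

Differentiating $|\nabla r|^2$, and taking the divergence of $\nabla\nabla r$, gives respectively

$$d|\nabla r|^2=-H(dr^2),\qquad\qquad H=\mu\,\mathrm{Id}\ \Rightarrow\ d(\mu r)=K\,dr, \tag{7}$$

where $dr^2$ here means $d(r^2)$.

Suppose that $H=W\,\mathrm{Id}$ everywhere. The first identity makes $W$ constant, and the second gives $(K-W)dr=0$. Also $dr$ cannot vanish on an open set, since there $H=0\neq W$. So $K=W$ and the curvature is constant, which we have excluded. Hence $H\ne W\,\mathrm{Id}$ on a non-empty open set $O$.

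Let $S$ solve (2), and put $P=WS+\nabla\lambda$. For the bivector $e\wedge e'$, equation (3) reads $e\odot Pe'=e'\odot Pe$. Thus $Pe=\mu e$ for all $e$ tangent to the sphere. For $u\wedge e$ it then reads

$$\hat u\odot Se=e\odot(S\hat u+Pu-\mu u),\qquad \hat u=(H-W)u.$$

On $O$ we can choose $\hat u\ne0$, so $Se$ is proportional to $e$ for every $e$. Therefore $S=\ell+cg$ on $O$, where $c$ is a function and $\ell$ has only components $\ell_{ij}$.

Since $m\ge2$, the $(AB;C)$ components of (2) give $\lambda_A=c_{,A}=0$. The $(ij;A)$ components then give $\ell_{ij,A}=0$. So for $\xi\in\mathfrak r$ the solution $L_\xi S$ vanishes on $O$, and hence on $M$.

*Thus every solution of (2), and every metric with the same geodesics as $g$, is spherically symmetric.*

By isotropy, $S=\ell+cg$ now holds everywhere. The $(AB;i)$ components of (2) make $c$ constant. The remaining components are

$$\ell_{ij;k}=q_{ik}\lambda_j+q_{jk}\lambda_i,\qquad \lambda=\ell\omega. \tag{8}$$

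Let $\mathcal S_0$ be the space of solutions of (8).

Since $\mathfrak r$ is semisimple, $\mathcal P=\mathcal P_0\oplus\mathcal P_1$. Here $\mathcal P_0$ is the centralizer of $\mathfrak r$, whose members are vector fields on $Q$, and $\mathcal P_1=[\mathfrak r,\mathcal P]=[\mathfrak r,\mathcal P_1]$. For $\xi\in\mathfrak r$ we have $S^{[\xi,X]}=L_\xi S^X=0$, so $\mathcal P_1\subset\mathcal K$. Killing fields act on the solutions of (2), and $\mathfrak r$ acts trivially. Therefore $\mathcal P_1$ preserves every solution.

*Thus every projective collineation is the sum of a Killing field and a spherically symmetric projective collineation.*

To find $\mathcal P_0$, pass to the projectively equivalent connection $\hat\Gamma^a_{bc}=\Gamma^a_{bc}-\delta^a_b\omega_c-\delta^a_c\omega_b$. This amounts to Binet's classical device of parametrizing orbits by the azimuth. Let $D$ be the connection on $Q$ with symbols $\hat\Gamma^i_{jk}$.

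By (5), $\hat\Gamma^A_{iB}=0$. For a vector field $X$ on $Q$, the only components of $L_X\hat\Gamma$ are therefore $(L_XD)^i_{jk}$ and $-[X,V]^i\Omega_{AB}$. Such a tensor has the form $\delta^a_b\theta_c+\delta^a_c\theta_b$ only if $\theta=0$. Hence

$$X\in\mathcal P_0\iff L_XD=0\ \text{ and }\ [X,V]=0, \tag{9}$$

and in that case $\eta_a=(X(r)/r)_{,a}$.

The connection $D$ preserves the area form $r^{-3}\mathrm{vol}_q$, and its definition gives

$$\begin{gathered}D_k(r^2\ell^{ij})=r^2\big(\ell^{ij}{}_{;k}-\delta^i_k(\ell\omega)^j-\delta^j_k(\ell\omega)^i\big),\\ \operatorname{Ric}^D_{ij}=Kq_{ij}+\omega_{i;j}+\omega_i\omega_j=Kq_{ij}-H_{ij}.\end{gathered} \tag{10}$$

So $\ell\in\mathcal S_0$ exactly when $r^2\ell^{ij}$ is $D$-parallel. In particular, $\ell$ has the same rank at all points.

If $D$ is flat, then $\dim\mathcal S_0=3$. Otherwise its curvature at some point is a non-zero element of $sl(2,\mathbb R)$. Such an element annihilates only a line of symmetric tensors, so $\dim\mathcal S_0\le1$.

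An invertible solution of the first equation in (8) satisfies $d\ln|\det\ell|=2\ell^{-1}\lambda$. It therefore lies in $\mathcal S_0$ exactly when $\det\ell/r^2$ is constant.

Suppose $\mathcal S_0$ contains such an $\ell$. Each $Y\in\mathcal P_1$ preserves its image, its kernel and $r$. So $Y$ is a rotation plus a vector field on $Q$, and the latter lies in $\mathcal P_0\cap\mathcal P_1=0$. *Thus $\mathcal P=\mathfrak r\oplus\mathcal P_0$ whenever $\mathcal S_0$ has an element of rank two.*

For $X\in\mathcal P_0$ put $\ell^X=r^2L_X(r^{-2}q)$, so that $h=2(X(r)/r)g+\ell^X$. By (1), $\ell=\ell^X$ belongs to $\mathcal S_0$ and has $\lambda_a=\eta_a$. Hence, for some constant $\kappa$,

$$2X(r)/r=\operatorname{tr}\ell+\kappa,\qquad L_Xq=(\operatorname{tr}\ell+\kappa)q+\ell. \tag{11}$$

Conversely, (11) with $\ell\in\mathcal S_0$ implies (1). The field $X$ is then proper exactly when $\operatorname{tr}\ell$ is not constant.

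Assume from now on that a proper projective collineation exists. Then $\mathcal P_0$ contains a proper $X$, and $\ell=\ell^X\ne0$. There are three possibilities:

**(I)** $D$ is flat;

**(II)** $D$ is not flat and $\ell$ has rank one;

**(III)** $D$ is not flat and $\ell$ has rank two.

In (II) and (III), $\ell$ spans $\mathcal S_0$. Since $X$ preserves $D$, we have $L_X(r^2\ell^{ij})=\beta r^2\ell^{ij}$ for a constant $\beta$. Writing $\ell^i{}_j=(r^2\ell^{ik})(r^{-2}q_{kj})$, we obtain the endomorphism equation

$$L_X\ell=\ell^2+\beta\ell. \tag{12}$$

Where the eigenvalues of $\ell$ are distinct, (12) says that $X$ preserves the eigendirections and that each eigenvalue $x$ obeys $X(x)=x(x+\beta)$.

**Case (I)**

By (10), $H=K\,\mathrm{Id}$. By (7), both $K$ and $s=|\nabla r|^2+Kr^2$ are constant. Since $W=K+(1-s)/r^2$, we have $s\ne1$. The function $r$ is not constant, because $X$ is proper.

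The Hodge dual $T$ of $\nabla r$ on $Q$ is a non-zero Killing field with $T(r)=0$, so $dr\ne0$ on a dense open set. There, choose a null field $k$ with $k(r)=1$. It commutes with $T$, and $q(T,k)=\pm1$. Taking $\pm T=\partial_w$ and $k=\partial_r$ gives

$$ds^2=-\Delta\,dw^2+2\,dw\,dr+r^2d\Omega^2,\qquad \Delta=s-Kr^2. \tag{13}$$

Conversely, (13) has $H=K\,\mathrm{Id}$.

The definition of $D$ gives $D_jV^i=-s\,\delta^i_j$. In affine coordinates of $D$, therefore, $V$ is a multiple of an Euler field if $s\neq0$, and a non-zero constant field if $s=0$. By (9), $\mathcal P_0$ is the centralizer of $V$ in the affine algebra of the plane. It has dimension four in both cases, and it is $gl(2,\mathbb R)$ if $s\ne0$.

For $s\ne0$ the generators are simple to write down. Where $\Delta\ne0$, use coordinates with $q=-\Delta dt^2+dr^2/\Delta$. Then $\mathcal P_0$ is spanned by

$$V=r\Delta\,\partial_r,\qquad 2s\chi(t)\,\partial_t+\chi'(t)\,r\Delta\,\partial_r\quad(\chi'''=4Ks\chi'). \tag{14}$$

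Indeed, these fields commute with $V$ and act linearly on the affine coordinates $|\Delta|^{1/2}\varphi(t)/r$, where $\varphi''=Ks\varphi$.

We now count the affine members of $\mathcal P_0$. For these, $\ell$ is parallel and $\ell\nabla r=0$. Those with $\ell=0$ and $\kappa=0$ are the multiples of $T$.

If $K\ne0$, a parallel $\ell$ is a multiple of $q$ and so vanishes. Also $\kappa=0$, since $q$ has no proper homothety. Only the multiples of $T$ remain.

If $K=0$, then $\ell$ is a constant multiple of $T\otimes T$, so there are at most three independent affine fields. There are exactly three: $T$, the field $fT$ with $\nabla f=T$, and a dilation of the flat plane about a zero of the affine function $r$.

The same count applies to any small disc in $Q$. So a member of $\mathcal P_0$ that is affine on an open set is affine everywhere.

*Thus in Case (I) the metric is (13) and $\dim\mathcal P=N+4$. The quotient $\mathcal P/\mathcal A$ has dimension three if $K\ne0$ and one if $K=0$.*

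The metrics (29), (34) and (37) of [1] all have the form (13). The second has $s=1$ and so is of constant curvature. For $K\ne0$, only the proper field $V$ appears in [1].

**Case (II)**

Replacing $X$ by $-X$ if necessary, we have $\ell=v\otimes v$, where $rv$ is $D$-parallel and nowhere zero. This means that $\nabla v=\psi\,\mathrm{Id}$ on $M$, with $\psi=v(r)/r$.

Write $v=\nabla f$ and $x=\operatorname{tr}\ell=g(v,v)$. Since $dx=2\psi\,df$, locally $x=x(f)$. Equations (11) and (12) give $L_X(df\otimes df)=(3x+\beta+\kappa)\,df\otimes df$. Hence $\zeta=X(f)$ is also locally a function of $f$, and

$$2\zeta'=3x+\beta+\kappa,\qquad \zeta x'=x(x+\beta). \tag{15}$$

We first show that the interior $U$ of the set $\{dx=0\}$ is empty. Let $p\in\overline U$, with $f(p)=0$. Then $x_0=x(p)$ is a root of $x(x+\beta)$. Call the other root $x_1$. The function $y=x-x_0$ vanishes to infinite order at $0$, and $\zeta y'=(x-x_1)y$. If $\zeta(0)$ or $\zeta'(0)$ is non-zero, (G) gives $y=0$ near $0$.

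If both vanish, then $2\zeta'=3y$, and $(x-x_1)^3/\zeta^2$ is constant on each maximal interval where $\zeta\ne0$. Suppose such intervals meet every neighbourhood of $0$. At an end point where $\zeta=0$ we have $x=x_1$, so $x_1=x_0$ by continuity. Then $\zeta^{1/3}$ is an affine function on each interval, and cannot vanish at both ends. So one interval ends at $0$, and on it $\zeta=Cf^3$ with $C\ne0$. This contradicts the vanishing of $y$ to infinite order. Hence $\zeta$ and $y$ vanish near $0$.

In both situations $p\in U$, so $U$ is closed. Since $X$ is proper and $Q$ is connected, $U$ is empty.

It follows that $x\ne0$ and $dx\ne0$ on a dense open set. There $L_v(g/x)=0$. With a suitable coordinate $z$, constant along $v$, the metric becomes

$$ds^2=\frac{dx^2}{F(x)}-x\,dz^2+|x|R(z)^2d\Omega^2,\qquad xF>0. \tag{16}$$

For any $F$ and $R$, the tensor $\ell=v\otimes v$ with $v=\sqrt{xF}\,\partial_x$ lies in $\mathcal S_0$. The endomorphism $H$ is diagonal, with

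$$H^x{}_x=K=-\Big(\frac F{4x}\Big)',\qquad H^z{}_z=\frac{R''}{xR}-\frac F{4x^2}. \tag{17}$$

By (12), $X=x(x+\beta)\partial_x+Z(z)\partial_z$. Equation (11) then reduces to

$$\frac{xF'}F=2-\frac{\kappa}{x+\beta},\qquad Z'=\frac{ZR'}R=\frac{\kappa-\beta}2. \tag{18}$$

There are two families of solutions, in which $a$ and $k$ are non-zero constants.

**(IIa)** If $\kappa=\beta$, then $R$ is arbitrary and, after a Killing field is subtracted,

$$F=ax(x+\beta),\qquad X=x(x+\beta)\partial_x.$$

**(IIb)** If $\kappa\ne\beta$, then after a translation of $z$,

$$R=kz,\qquad X=x(x+\beta)\partial_x+\tfrac12(\kappa-\beta)z\,\partial_z,\qquad F=\begin{cases}a|x|^{2-\kappa/\beta}|x+\beta|^{\kappa/\beta},&\beta\ne0,\\ ax^2e^{\kappa/x},&\beta=0.\end{cases}$$

In both families $X$ is a proper projective collineation, by the converse of (11).

To find the algebra, let $Y\in\mathcal P_0$. Subtracting a multiple of $X$, we may assume $\ell^Y=0$. Then $X+Y$ has the same $\ell$ as $X$, with constants $\tilde\beta,\tilde\kappa$. Work on a patch (16) where $D$ is not flat. By (18),

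$$\frac{\kappa}{x+\beta}=\frac{\tilde\kappa}{x+\tilde\beta}.$$

So $\tilde\kappa=\kappa$, and $Y$ is Killing.

Suppose $\tilde\beta\ne\beta$. Then $\kappa=0$ and $F=ax^2$. One of $X$ and $X+Y$ is of type (IIb), so $R''=0$. By (17), $D$ is then flat on the patch, a contradiction. Hence $\tilde\beta=\beta$ and $L_Y\ell=0$.

All Killing fields therefore preserve $x$ and $v$. On the patch they are Killing fields of $g_\Sigma=\mp dz^2+R^2d\Omega^2$.

If $g_\Sigma$ has constant curvature, its Killing algebra modulo $\mathfrak r$ is an irreducible $\mathfrak r$-module of dimension $n-1$. So $\dim\mathcal K$ is $N$ or $N+n-1$.

Otherwise $\partial_z$ is a simple Ricci eigendirection of $g_\Sigma$ on a smaller patch. A Killing field is then $c\,\partial_z$ plus a homothety of the round sphere, with $c$ constant. That homothety is a rotation, and so $cR'=0$. Thus $\dim\mathcal K$ is $N$ or $N+1$.

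By (17), a metric (IIa) has non-flat $D$ unless $4R''=a\beta R$. So all three values occur in that family.

*Thus in Case (II) the metric is (IIa) or (IIb), and $\mathcal P=\mathcal K\oplus\mathbb RX$ has dimension $N+1$, $N+2$ or $N+n$.*

**Case (III)**

Rescale $X$ so that $|\det\ell|=r^2$. By (12), $X(\ln|\det\ell|)=\operatorname{tr}\ell+2\beta$, and so $\kappa=2\beta$.

In null coordinates write

$$q=2\Phi\,du\,dw,\qquad \ell=\tau q+\Phi^2(\alpha\,du^2+\gamma\,dw^2).$$

The eigenvalues of $\ell$ are $\tau\pm\Phi\sqrt{\alpha\gamma}$. The first equation in (8) becomes

$$\alpha=\alpha(w),\quad \gamma=\gamma(u),\quad (\Phi^2\alpha)_{,w}=2\Phi\tau_{,u},\quad (\Phi^2\gamma)_{,u}=2\Phi\tau_{,w}. \tag{19}$$

Near a point where $\ell$ is not a multiple of $q$, we can choose the null coordinates so that $\alpha=\epsilon=\pm1$. Then $\Phi_{,w}=\epsilon\tau_{,u}$. The $(uu)$ and $(uw)$ components of (11), together with the off-diagonal components of (12), give

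$$2X^w{}_{,u}=\epsilon\Phi,\qquad \frac{X(\Phi)}\Phi+X^u{}_{,u}=\frac{5\tau+3\beta}2,\qquad X^u\gamma'=(2X^u{}_{,u}-\tau-\beta)\gamma. \tag{20}$$

Again we show that the interior $U$ of $\{d\tau=0\}$ is empty. Since $d\tau=\ell\omega$, this set is also the interior of $\{V=0\}$. By (9) it is invariant under the flow of $X$. On $U$, equation (11) gives $\tau=-\beta$, and the trace of (12) gives $\alpha\gamma=0$. So if $U$ is not empty, then $\beta^2=\det\ell\neq0$ on $U$.

Suppose $p\in\overline U\setminus U$. If $\ell(p)$ were a multiple of $q$, the solution $\ell+\beta q$ of (2) on $Q$ would have zero 2-jet at $p$. It would then vanish, and $X$ would be affine. So we may use (20) on a coordinate rectangle centred at $p=(0,0)$.

By (19), a line $u=\text{const}$ that meets $U$ lies in $U$. Hence the line $u=0$ misses $U$ and is a limit of lines in $U$. The invariance of $U$ forces $X^u=0$ on this line. The functions $\tau+\beta$ and $\gamma$ vanish on it to infinite order. It follows that $\Phi_{,w}=0$ and $X(\Phi)=0$ there, and (20) gives $X^u{}_{,u}=-\beta\neq0$.

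Now (G), applied to the last equation of (20) along $w=0$, gives $\gamma=0$ near $p$. Then $\tau=\tau(u)$, and the trace of (12) reads $X^u\tau'=\tau(\tau+\beta)$. A second use of (G) gives $\tau=-\beta$ near $p$, so $p\in U$. This contradiction shows that $U$ is closed, and hence empty.

By (19), $\ell$ therefore cannot be a multiple of $q$ on an open set. Near each point of a dense open set, one of the following two situations holds.

**(IIIa)** The eigenvalues $x,y$ of $\ell$ are distinct. We use the Dini–Liouville normal form [11, Theorem 1]. Near almost every such point, the solutions of (2) on a Lorentzian surface are given by

$$q=\pm(x-y)(d\sigma_1^2-d\sigma_2^2),\qquad \ell=\operatorname{diag}\big(x(\sigma_1),y(\sigma_2)\big).$$

Either all quantities are real, or $\sigma_2=\bar\sigma_1$, $y=\bar x$ and $x$ is holomorphic.

If both eigenvalues are non-constant, we use them as coordinates, so that $q=(x-y)\big(dx^2/F(x)-dy^2/G(y)\big)$. By (12),

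$$X=x(x+\beta)\partial_x+y(y+\beta)\partial_y. \tag{21}$$

The $(xx)$ component of (11) is

$$(x+y+\beta)+2(2x+\beta)-x(x+\beta)F'/F=2x+y+2\beta.$$

This gives $F=ax(x+\beta)^2$, and in the same way $G=by(y+\beta)^2$. Thus

$$ds^2=(x-y)\left[\frac{dx^2}{ax(x+\beta)^2}-\frac{dy^2}{by(y+\beta)^2}\right]+|xy|\,d\Omega^2. \tag{22}$$

Here either all quantities are real and $abxy>0$, or $y=\bar x$ and $b=\bar a\neq0$. Conversely, (21) and (22) satisfy all of (11).

For this metric $r_{;xy}=0$, and

$$K=-\frac14\,\partial_x\partial_y\frac{F-G}{x-y},\qquad |\nabla r|^2=\frac{r^2}{4(x-y)}\Big(\frac F{x^2}-\frac G{y^2}\Big). \tag{23}$$

The diagonal entries of $H$ follow from (7). If $a=b$, then $K=-a/4$ and $H=K\,\mathrm{Id}$, so $D$ is flat. If $a\ne b$, the rational function $K$ has a pole of order three along $x=y$, while $H$ and $W$ have poles of order at most two. So $D$ is not flat.

If one eigenvalue, say $y$, is constant, then $y=-\beta\neq0$. The same equation for $F$ gives

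$$q=\frac{dx^2}{ax(x+\beta)}\mp(x+\beta)\,d\sigma_2^2,\qquad r^2=|\beta x|.$$

With $r$ as a coordinate, this is the diagonal form of (13).

**(IIIb)** The tensor $\ell$ is a Jordan block, so that $\alpha=\epsilon$ and $\gamma=0$. Then $\tau=\tau(u)$ and $\tau^2=r^2$. We choose the sign of $X$ so that $\tau=r$, and take $u=r$. Now $X^r=r(r+\beta)$, and $\Phi=\epsilon y$ with $y=w+E(r)$ for some function $E$.

The second equation of (20) gives $X(y)=\frac12(r+\beta)y$. Hence

$$X^w=\tfrac12(r+\beta)y-r(r+\beta)E'.$$

The first equation of (20) now reads $\big(r(r+\beta)E'\big)'=\frac12(r+\beta)E'$. Therefore $r(r+\beta)E'=c\sqrt r$ for a constant $c$. In the coordinates $(r,y)$,

$$ds^2=2\epsilon y\,dr\Big(dy-\frac{c\,dr}{\sqrt r\,(r+\beta)}\Big)+r^2d\Omega^2,\qquad X=(r+\beta)\big(r\partial_r+\tfrac12y\,\partial_y\big). \tag{24}$$

Conversely, $\ell=rq+\epsilon y^2dr\otimes dr$ satisfies (19), and (24) satisfies (11). Here $K=\epsilon E'/y^3$ and $r_{;ij}=-(E'/y)\,r_{,i}r_{,j}$. So $D$ is flat if $c=0$. If $c\ne0$, then $H$ is nilpotent and non-zero, and $D$ is not flat.

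Since $D$ is not flat on $Q$, some patch has the form (22) with $a\ne b$, or (24) with $c\ne0$. Let $Y\in\mathcal P_0$ have $\ell^Y=0$. The coordinates on the patch were constructed from $q$ and $\ell$ alone. So $X+Y$ is given by the same formula as $X$, with a constant $\tilde\beta$ in place of $\beta$. But $F$, or respectively $E'$, determines $\beta$. Hence $Y=0$ on the patch, and so everywhere.

*Thus in Case (III) the only Killing fields are the rotations, and $\mathcal P=\mathfrak r\oplus\mathbb RX$.*

The three cases prove the following.

**Theorem.** *Let the space-time (4), with $n\geq4$, have non-constant curvature and admit a proper projective collineation. Then no proper projective collineation is affine on any non-empty open set. Exactly one of Cases (I)–(III) holds on all of $M$, with the following properties.*

| Case | Metric near each point of a dense open set | $\dim\mathcal P$ | $\dim\mathcal P/\mathcal A$ |
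|---|---|---|---|
| (I) | (13), with $s\ne1$ | $N+4$ | 3 if $K\neq0$; 1 if $K=0$ |
| (II) | (16), with (IIa) or (IIb) | $N+1$, $N+2$ or $N+n$ | 1 |
| (III) | (22), (24) or (13), where some patch is (22) with $a\ne b$ or (24) with $c\ne0$ | $N+1$ | 1 |

*Conversely, each of these line elements admits a proper projective collineation, and every listed dimension occurs. For $n=4$ the possible dimensions of $\mathcal P$ are exactly 4, 5 and 7.*

Now consider the static members of the class. Averaging a timelike Killing field over the rotation group gives a non-zero Killing field in $\mathcal P_0$. This rules out Case (III). In Case (II) this field preserves $x$ and $v$, which forces $R$ to be constant on every patch. Besides (13), the only static line element is therefore

$$ds^2=-r^2dt^2+\frac{dr^2}{s-Kr^2}+r^2d\Omega^2,\qquad K\ne0,\qquad X=r(s-Kr^2)\partial_r. \tag{25}$$

For $s\ne0$ this family is absent from [1], although it satisfies the assumption made there.

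At a regular centre the eigenvalues of $\mathcal R$ stay bounded as $r\to0$. In Case (I), however, $W=K+(1-s)/r^2$ with $s\neq1$. For (25), two eigenvalues of $\mathcal R$ differ by $W-H^t{}_t=1/r^2$.

*Thus a static spherically symmetric space-time with a regular centre and a proper projective collineation has constant curvature.*

Non-static examples with a regular centre do exist. In (22) take $\beta=1$, $a=-4/\nu^2$, $b=-4$, $x=\tan^2t$ and $y=\tan^2\rho$, where $0<\nu\ne1$. After doubling $X$, we obtain on $0\le\rho<t<\pi/2$

$$\begin{gathered}ds^2=(\tan^2t-\tan^2\rho)(-\nu^2dt^2+d\rho^2)+\tan^2t\,\tan^2\rho\,d\Omega^2,\\ X=\tan t\,\partial_t+\tan\rho\,\partial_\rho.\end{gathered} \tag{26}$$

The coefficients of $dt^2$, $d\rho^2$ and $\rho^2d\Omega^2$ are smooth and even in $\rho$, and the last two agree at $\rho=0$. So the metric is smooth at the centre, as is $X$. By Case (III), its only Killing fields are the rotations.

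*Thus the conclusion of [1] does not extend to general spherically symmetric space-times.*

Finally, consider perfect fluids, with any cosmological constant. By (6), the Ricci endomorphism is $K\,\mathrm{Id}+mH$ on $TQ$, and it has the eigenvalue $\operatorname{tr}H+(m-1)W$ along the spheres. For a perfect fluid, the former must be diagonalizable and must have the latter as the eigenvalue of a spacelike vector.

In Case (I) the two differ by $(m-1)(1-s)/r^2\ne0$. In (22) with $a\ne b$, the pole of order three in $K$ prevents equality. In (24) with $c\ne0$, $H$ is not diagonalizable. So only Case (II) remains.

If $x<0$ in (16), the condition says that $g_\Sigma$ has constant curvature. The metric is then Robertson–Walker.

If $x>0$, put $x=\rho^2$ and $J=F/(4x)$. By (17) the condition is

$$\frac{R''}R+(m-1)\frac{1+R'^2}{R^2}=m\Big(J-x\frac{dJ}{dx}\Big).$$

The two sides depend on different variables, so both equal a constant $mk$. Hence $J=k-Kx$ with $K$ constant. Also $K\ne0$, because (18) does not allow $F$ to be proportional to $x$. We obtain

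$$\begin{gathered}ds^2=\frac{d\rho^2}{k-K\rho^2}+\rho^2\big(-dz^2+R(z)^2d\Omega^2\big),\qquad K\neq0,\\ RR''+(m-1)(1+R'^2)=mkR^2.\end{gathered} \tag{27}$$

Every such metric belongs to (IIa), with the proper collineation $\rho(k-K\rho^2)\partial_\rho$. The metrics (27) are stiff fluids with a cosmological constant. For $n=4$ they are known exact solutions, namely Lake's extension of those of Gutman, Bespal'ko and Wesson [12, ch. 16].

*Thus a spherically symmetric perfect fluid of non-constant curvature with a proper projective collineation is, near each point of a dense open set, either a Robertson–Walker metric of type (IIa) or (IIb), or a stiff fluid (27). All of these metrics admit such a collineation.*
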